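\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
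\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quenched universality via the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s and Schr\"oder proved that, for a typical fixed deformed Wigner matrix $H$, a bulk gap of $H+xA$ follows the Gaudin--Mehta law in the randomness of the scalar $x$ alone. We give a short proof of this theorem and of its counterpart on sampling within one spectrum. The joint analysis of two correlated Dyson Brownian motions is replaced by the Gaussian Poincar\'e inequality, and the two-resolvent local law by a first moment computation.
\end{abstract}

\maketitle

\section{Introduction}

The level spacings that Wigner set out to explain are collected from the spectrum of one nucleus. The classical universality theorems, e.g.~\cite{ESY,TV,EY}, are instead \emph{annealed}: they average over an ensemble of Hamiltonians. A \emph{quenched} theory was developed by Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES} for the monoparametric ensemble $H^x=H+xA$ of Gharibyan, Pattison, Shenker and Wells. Here $A$ is deterministic, $H$ is drawn once and then frozen, and only the real number $x$ is sampled. For most $H$ the bulk gaps of $H^x$ are universal. Two mechanisms are responsible: the traceless part of $A$ rotates the eigenbasis, while its tracial part moves different portions of the spectrum past a given energy.

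The proof in~\cite{CES} shows that the gaps of $H^x$ and $H^{x'}$ are asymptotically independent. Their eigenvalues evolve under two Dyson Brownian motions (DBM) with weakly correlated noises. This pair is compared with an independent pair through two intermediate processes, which requires extending the homogenisation theory of~\cite{LSY} to imperfectly coupled noises. The correlation of the noises is controlled by a high probability local law for a product of two resolvents. Both parts are adapted from the long arguments of~\cite{CLT}. Later work found the optimal two-resolvent bounds~\cite{CEHK} and treated the Wigner minor process along similar lines~\cite{BCEHK}.

We never study the joint law of two spectra. Let $F(H)$ be the $x$-average of a test function of the rescaled gap. As usual, we may assume that $H=\wh H+\sqrt s\,U$, where $U$ is an independent GOE/GUE matrix and $s\sim N^{-1+\omega}$ with $\omega>0$ as small as we like. Then
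\begin{equation}\label{eq:total}
\Var F=\Var\E[F\mid\wh H]+\E\Var[F\mid\wh H].
\end{equation}
The first term is small for each $x$ separately. Indeed, the relaxation theorem of Landon and Yau~\cite{LY}, which is the usual input for annealed universality, holds for deterministic initial data. For the second term we use the Poincar\'e inequality in $U$. Without the $x$-average this gives the bound $Ns\sim N^\omega$, which only barely fails to be small. The gradient of an eigenvalue is its spectral projection, so the $x$-average multiplies this bound by the \emph{mean} squared overlap between eigenvectors of $H^x$ and $H^{x'}$. Any power of $N$ gained in this mean finishes the proof, and one integration by parts provides such a gain. The two mechanisms become special cases of one statement, Theorem~\ref{thm:general}.

The results that we quote are the standard ones for a single matrix: the local law with rigidity, the theorem of~\cite{LY}, the weak convergence of a GOE/GUE gap and, for correlated entries, the continuity of the Ornstein--Uhlenbeck flow. No result of~\cite{CES} and no multi-resolvent law is used.

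Several ideas are borrowed. Splitting a variance into short and long times, and the link between small variance and small overlaps, come from the theory of superconcentration~\cite{Cha}; see~\cite{BLZ} for eigenvectors of Wigner matrices. Our smooth eigenvalues are a variant of those in~\cite{KY,LLM}, the continuity estimate goes back to~\cite{BY}, and the integration by parts to~\cite{KKP}. The self-consistent equation in Section~\ref{sec:overlap} and the first inequality in the proof of Lemma~\ref{lem:stab} appear in~\cite{CES}, and stability bounds for general pairs of deformations appear in~\cite{CEHK}. What we add is the use of~\eqref{eq:total} in place of the coupled flows, and the H\"older inequality~\eqref{eq:holder}, which closes the overlap estimate at the level of expectations.

\subsection*{Notations and conventions}
For an $N\times N$ matrix $Y$ we set $\braket Y=N^{-1}\Tr Y$, $\mathring Y=Y-\braket Y$ and $\abs Y=(Y^*Y)^{1/2}$. Eigenvalues $\lambda_j(Y)$ are in increasing order, and $\delta\lambda_j=\lambda_{j+1}-\lambda_j$. The letter $U$ denotes a GOE ($\beta=1$) or GUE ($\beta=2$) matrix, with density proportional to $\exp(-\beta N\Tr U^2/4)$. The positive constants $c,C$, and those in $\lesssim$ and $\sim$, do not depend on $N$. An event has \emph{very high probability} if its complement has probability $\cO(N^{-L})$ for every $L$. We write $X\prec Y$ if, for every $\xi>0$, $\abs X\le N^\xi Y$ with very high probability, uniformly in all deterministic parameters. When we take expectations of such bounds, the exceptional events are negligible because of trivial polynomial bounds. The symbol $\partial^k$ stands for any $k$-th order derivative in the real and imaginary parts of the matrix entries, and $\nabla$ for the gradient with respect to the scalar product $\Tr XY$. Finally, $d(\mu,\mu')$ is the supremum of $\int f\dif(\mu-\mu')$ over $1$-Lipschitz $f$ with $\abs f\le1$.

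\section{Main results}

\begin{assumption}\label{ass:H}
The real symmetric or complex Hermitian matrix $H$ is of one of two types.
\begin{itemize}
\item[(W)] \emph{Deformed Wigner:} $H=W+B$ with $B$ deterministic and $\norm B\lesssim1$. The entries $w_{ab}$, $a\le b$, are independent and centred, and $\sqrt Nw_{ab}$ has one law for $a<b$ and one for $a=b$, both with all moments finite. For $a<b$ we have $\E\abs{w_{ab}}^2=1/N$, and $\E w_{ab}^2=0$ in the complex case.
\item[(C)] \emph{Correlated:} $H$ satisfies Assumptions (A)--(F) of~\cite{EKS}, that is, bounded expectation, finite moments, slow decay of correlations, flatness and fullness.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:x}
The matrix $A$ is deterministic, belongs to the symmetry class of $H$, and $\norm A\lesssim1$. The variable $x=N^{-a}\chi$ is independent of $H$, where $\chi$ is real, compactly supported and $N$-independent. For each small $b_1>0$ there is $b_2>0$ such that $\Prob(\chi\in I)\le\abs I^{b_2}$ for intervals of length $\abs I\sim N^{-b_1}$.
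\end{assumption}

For a deterministic Hermitian $D$, let $M=M_D(z)$ solve the matrix Dyson equation of $H+D$,
\begin{equation}\label{eq:MDE}
-M^{-1}=z-\E H-D+\mathcal S[M],\qquad \Im z\,\Im M>0.
\end{equation}
Here $\mathcal S[M]=\braket M$ for type (W), and $\mathcal S[M]=\E(H-\E H)M(H-\E H)$ for type (C). Put $m_D=\braket{M_D}$ and $\rho_D(E)=\pi^{-1}\Im m_D(E+\ii0)$, and define the quantiles by $N\int_{-\infty}^{\gamma_j^D}\rho_D=j$. For $D=xA$ we write $\rho^x$ and $\gamma_j^x$, and we set $\lambda_j^x=\lambda_j(H+xA)$. The Gaudin--Mehta density is denoted by $p_\beta$. Throughout, we fix $c_0,c_1,a_1>0$ and $0<a_0<1/18$.

\subsection{Eigenbasis rotation}

\begin{theorem}[{cf.~\cite[Theorem 2.2]{CES}}]\label{thm:rot}
Let $H$ be of type (W), $\braket{\mathring A^2}\ge c_0$ and $a\in[0,a_0]$. Let $i$ be an index with $\rho^x(\gamma_i^x)\ge c_1$ for almost all $x$, and put $g=N\rho^x(\lambda_i^x)\delta\lambda_i^x$. There are $\alpha,\kappa>0$ and an event $\Omega$ with $\Prob_H(\Omega^c)\le N^{-\kappa}$ such that
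\begin{equation}\label{eq:main}
\abs[\Big]{\E_xf(g)-\int fp_\beta}\lesssim N^{-\alpha}\norm f_{C^1}\qquad\text{for all }H\in\Omega\text{ and all }f\in C^1(\R).
\end{equation}
\end{theorem}

\subsection{Spectral sampling}

\begin{theorem}[{cf.~\cite[Theorem 2.5]{CES}}]\label{thm:samp}
Suppose that one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $H$ is of type (W) or (C), $A=I$ and $a\in[0,1-a_1]$;
\item $H$ is of type (W), $\braket{A^2}\ge c_0$ and $a\in[0,a_0]$.
\end{enumerate}
Let $E$ satisfy $\rho^x(E)\ge c_1$ for almost all $x$, and put $i_0=\lceil N\int_{-\infty}^E\rho^x\rceil$. Then the conclusion of Theorem~\ref{thm:rot} holds for $g=N\rho^x(E)\delta\lambda^x_{i_0}$.
\end{theorem}

\begin{corollary}[{cf.~\cite[Corollary 2.1]{CES}}]\label{cor:one}
Let $H$ be a Wigner matrix and $I\subset(-2+\epsilon,2-\epsilon)$ an interval with $\abs I\ge N^{-1+\epsilon}$. There are $\alpha,\kappa>0$ such that, with probability at least $1-N^{-\kappa}$,
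\[
\sup_{y\ge0}\abs[\bigg]{\frac{\#\{j:\lambda_j\in I,\ N\rsc(\lambda_j)\delta\lambda_j\le y\}}{N\int_I\rsc}-\int_0^yp_\beta}\lesssim N^{-\alpha}.
\]
\end{corollary}

\begin{remark}
(i) These statements are slightly stronger than those of~\cite{CES}. There $a_0=1/100$, test functions are compactly supported and measured in $C^5$, and case (2) requires $\braket A$ to dominate $\mathring A$.

(ii) We have made explicit two hypotheses that~\cite{CES} uses in proofs but does not list in the theorems. One is $\norm A\lesssim1$ (Proposition 4.1 there). The other is fullness: $N\E\abs{\Tr Y(H-\E H)}^2\gtrsim\Tr Y^2$ for all $Y$ in the symmetry class of $H$. It is needed to split off a GOE/GUE component (Section 4.3.2 there), and it cannot simply be dropped. A GOE matrix conjugated by a generic fixed diagonal unitary is complex Hermitian and satisfies (A)--(E), but its gaps follow $p_1$.
\end{remark}

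\subsection{General random deformations}
We absorb the energy into the deformation. Call $D$ \emph{admissible} if it lies in the symmetry class of $H$, $\norm D\le C_0$ and $\rho_D(0)\ge c_1$. Set
\[
i(D)=\Bigl\lceil N\int_{-\infty}^0\rho_D\Bigr\rceil,\qquad
g_D(X)=N\rho_D(0)\,\delta\lambda_{i(D)}(X+D),\qquad
\Delta(D,D')=\braket{(D-D')^2}^{1/2}.
\]

\begin{theorem}\label{thm:general}
Let $\nu$ be a probability measure on admissible matrices such that, for some fixed $\theta,b>0$,
\begin{equation}\label{eq:spread}
(\nu\otimes\nu)\bigl(\Delta\le N^{-\theta}\bigr)\lesssim N^{-b}.
\end{equation}
Assume that either (a) $H$ is of type (W) and $\theta<1/18$, or (b) $\nu$ is carried by multiples of $I$ and $\theta<1$. For fixed $H$, let $\mu_H$ be the law of $g_D(H)$ when $D$ has law $\nu$. Then
\[
\E_Hd(\mu_H,p_\beta)\lesssim N^{-c}.
\]
The exponent $c>0$ depends only on $\theta$, $b$ and, for type (C), the decay parameters of the model.
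\end{theorem}

\section{Quenched universality: Proof of the main results}

\subsection{The Gaussian component and the standard inputs}\label{sec:inputs}
Let $b_*=\min\{b,\frac16-3\theta\}$ in case (a) and $b_*=\min\{b,2-2\theta\}$ in case (b). With the integer $R\ge3$ from (I4) below, we fix
\[
\omega=\min\Bigl\{\frac{b_*}8,\frac1{100R}\Bigr\},\qquad t=N^{-1+\omega},\qquad
H_t=\E H+e^{-t/2}(H-\E H)+\sqrt{1-e^{-t}}\,Z.
\]
Here $Z$ is independent of $H$. For type (W) it is a GOE/GUE matrix, so $H_t$ is again of type (W). For type (C) it is the centred Gaussian matrix with the covariance of $H$, and by fullness it contains a fixed multiple of a GOE/GUE matrix as an independent summand. In both cases $H$ and $H_t$ have the same equation~\eqref{eq:MDE}, and
\begin{equation}\label{eq:split}
H_t=\wh H+\sqrt s\,U,\qquad s\sim t,\qquad U\text{ independent of }\wh H.
\end{equation}

The following facts hold uniformly in admissible $D$ and in $z$ with $\abs{\Re z}\le c$ and $0<\Im z\le10$. In (I2) and (I3) we also require $\Im z\ge N^{-1+\omega/2}$.

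\begin{enumerate}[label=(I\arabic*)]
\item \emph{Bulk regularity}~\cite{AEK,AEK2}. We have $\Im m_D(z)\sim1$ and $\norm{M_D(z)}+\abs{m_D'(z)}\lesssim1$.

\item \emph{Local law and rigidity}~\cite[Theorem 2.2, Corollary 2.5]{EKS}.\footnote{See~\cite{HKR} for the local law for type (W) with $\mathcal S[M]=\braket M$ and with arbitrary, possibly zero, diagonal variance.} Let $X\in\{H,H_t\}$ and $G(z)=(X+D-z)^{-1}$. For deterministic $Y,u,v$ of bounded norm and $\abs{j-i(D)}\le cN$,
\[
\braket{(G-M_D)Y}\prec\frac1{N\Im z},\qquad \braket{u,Gv}\prec1,\qquad \lambda_j(X+D)-\gamma_j^D\prec\frac1N.
\]

\item \emph{Local law for $\wh H$.} We have $\norm{\wh H}\prec1$ and, simultaneously in $z$,
\[
\braket{(\wh H+D-z)^{-1}}-m_D(z)\prec\frac1{N\Im z}+t.
\]
This is the same local law applied to $\wh H$, whose Dyson equation is an $\cO(t)$ perturbation of~\eqref{eq:MDE}, together with the stability of that equation in the bulk. See~\cite[Section 7.2]{AEK} and~\cite[Section 6]{AEKS}.

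\item \emph{Continuity.} There is $R\ge3$, depending only on the model, such that if $\abs{\partial^k\Phi}\le\Lambda$ everywhere for $0\le k\le R$, then
\[
\E\Phi(H_t)-\E\Phi(H)\prec tN^{1/2}\Lambda.
\]
\end{enumerate}

For type (C), (I4) is established in~\cite[Section 6, proof of Corollary 2.6]{EKS}. We recall the argument for type (W), where $R=3$, since we need its main formula again. View an entry $w$ of $W$ as a real vector $(w_\alpha)$ with one or two components. Let $W^\tau$ be $W$ with this entry and its mirror image multiplied by $\tau$. Taylor expansion of $\Phi$ and $\partial\Phi$ at $w=0$ gives
\begin{equation}\label{eq:stein}
\E w_\alpha\Phi=\sum_{\alpha'}\E[w_\alpha w_{\alpha'}]\,\E\partial_{\alpha'}\Phi
+\cO\Bigl(\E\Bigl[\bigl(\abs w^3+N^{-1}\abs w\bigr)\sup_{0\le\tau\le1}\abs{\partial^2\Phi(W^\tau)}\Bigr]\Bigr).
\end{equation}
The time derivative of $\E\Phi(H_t)$ is $\frac12\sum_\alpha\E(v_\alpha\partial_\alpha^2\Phi-w_\alpha\partial_\alpha\Phi)$. Here $w_\alpha$ runs over all real coordinates of $H_t-B$, and $v_\alpha$ is the corresponding GOE/GUE variance. By~\eqref{eq:stein}, each off-diagonal entry contributes $\cO(N^{-3/2}\Lambda)$ and each diagonal entry $\cO(N^{-1}\Lambda)$. This proves (I4).

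\subsection{Proof of Theorem~\ref{thm:general}}
We need three propositions, in which $D,D'$ are deterministic and admissible. The first two are proved in Section~\ref{sec:reg} and the third in Section~\ref{sec:overlap}. The role of the spectral projection is played by
\[
K(Y)=\frac{t^2}{Y^2+t^2}.
\]

\begin{proposition}[Smooth eigenvalues]\label{pro:smooth}
There are smooth functions $\wt\lambda_j$ on Hermitian matrices such that $N\abs{\partial^k\wt\lambda_j}\lesssim N^{6\omega k}$ everywhere for $1\le k\le R$. Moreover, let $X\in\{H,H_t\}$, $Y=X+D$ and $\abs{j-i(D)}\le N^{\omega/2}$. Then
\begin{equation}\label{eq:smooth}
\wt\lambda_j(Y)-\lambda_j(Y)\prec N^{-1-\omega},\qquad\text{and}\qquad 0\le\nabla\wt\lambda_j(Y)\le CK(Y)\quad\text{with very high probability}.
\end{equation}
\end{proposition}

\begin{proposition}[Relaxation]\label{pro:relax}
With very high probability, $d\bigl(\Law(g_D(H_t)\mid\wh H),p_\beta\bigr)\lesssim N^{-c}$, where $c=c(\omega)>0$.
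\end{proposition}

\begin{proposition}[Mean overlap]\label{pro:overlap}
Let $\Theta(D,D')=\E\Tr K(H_t+D)K(H_t+D')$ and $\Delta=\Delta(D,D')$. Then $\Theta\prec N^\omega$. In addition,
\[
\text{(a)}\ \ \Theta\prec N^{-1/6}\Delta^{-3}\ \text{ for type (W)},\qquad
\text{(b)}\ \ \Theta\prec N^{-2+3\omega}\Delta^{-2}\ \text{ if }D,D'\text{ are multiples of }I.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let first $\norm f_{C^R}\le1$. Define $\wt g_D$ as $g_D$, with $\wt\lambda$ in place of $\lambda$, and set
\[
F(X)=\int f(g_D(X))\,\nu(\mathrm dD)-\int fp_\beta,\qquad
\wt F(X)=\int f(\wt g_D(X))\,\nu(\mathrm dD)-\int fp_\beta.
\]
By~\eqref{eq:smooth} and Jensen's inequality, $\E\abs{F(X)-\wt F(X)}^2\prec N^{-2\omega}$ for $X\in\{H,H_t\}$. The derivatives of $\wt F^2$ up to order $R$ are $\cO(N^{6\omega R})$, so (I4) gives $\E\wt F(H)^2=\E\wt F(H_t)^2+\cO(N^{-1/4})$. Conditioning on $\wh H$, we obtain
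\begin{equation}\label{eq:chain}
\E F(H)^2\lesssim\E\bigl(\E[F(H_t)\mid\wh H]\bigr)^2+\E\Var[\wt F(H_t)\mid\wh H]+N^{-\omega}.
\end{equation}
The first term is $\cO(N^{-c})$ by Proposition~\ref{pro:relax} and Jensen's inequality.

For the second term we apply the Gaussian Poincar\'e inequality to $U$ in~\eqref{eq:split}. With $i=i(D)$,
\[
\nabla\wt F(X)=N\int\rho_D(0)f'(\wt g_D(X))\,\bigl(\nabla\wt\lambda_{i+1}-\nabla\wt\lambda_i\bigr)(X+D)\,\nu(\mathrm dD).
\]
If $0\le P\le K$ and $0\le P'\le K'$, then $0\le\Tr PP'\le\Tr KK'$. Expanding the square and using~\eqref{eq:smooth} therefore yields
\begin{equation}\label{eq:poincare}
\E\Var[\wt F(H_t)\mid\wh H]\le\frac{2s}{\beta N}\E\Tr\bigl(\nabla\wt F(H_t)\bigr)^2
\lesssim N^\omega\iint\Theta\dif\nu\dif\nu+N^{-1}.
\end{equation}
By~\eqref{eq:spread} and Proposition~\ref{pro:overlap}, the pairs with $\Delta\le N^{-\theta}$ contribute $\prec N^{\omega-b}$ to the double integral, and the other pairs contribute $\prec N^{3\omega-b_*}$. Hence~\eqref{eq:poincare} is $\prec N^{4\omega-b_*}\le N^{-4\omega}$. We have shown that
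\begin{equation}\label{eq:fixedf}
\E\abs[\Big]{\int f\dif\mu_H-\int fp_\beta}\lesssim N^{-c}\norm f_{C^R}.
\end{equation}

It remains to take the supremum over $f$. Let $h=N^{-\epsilon}$ and $\psi_n(y)=\psi(y/h-n)$, where $\psi\ge0$ is smooth, supported in $[-1,1]$, and $\sum_n\psi_n=1$. A $1$-Lipschitz $f$ with $\abs f\le1$ differs from $\sum_{0\le n\le h^{-2}}f(nh)\psi_n$ by at most $h$ on $[0,1/(2h)]$, and by at most $2$ elsewhere. The complement of this interval has mass $\cO(h)$ under $p_\beta$, and also under $\E\mu_H$ because $g_D(H)\prec1$ by rigidity. Applying~\eqref{eq:fixedf} to each $\psi_n$ gives $\E d(\mu_H,p_\beta)\lesssim h+h^{-2-R}N^{-c}$. We choose $\epsilon=c/(R+3)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:rot}, \ref{thm:samp} and Corollary~\ref{cor:one}}
Let $x'$ be an independent copy of $x$. For any fixed $\theta>a$, Assumption~\ref{ass:x} gives $b>0$ with $\Prob(\abs{x-x'}\le CN^{-\theta})\lesssim N^{-b}$. Thus~\eqref{eq:spread} holds for any family $D=D(x)$ with $\Delta(D(x),D(x'))\gtrsim\abs{x-x'}$.

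For Theorem~\ref{thm:rot} take $D=xA-\gamma_i^x$ and $a_0<\theta<1/18$. Then $i(D)=i$ and $\Delta^2\ge(x-x')^2\braket{\mathring A^2}$. By (I1) and rigidity, $g-g_D(H)\prec1/N$. For Theorem~\ref{thm:samp} take $D=xA-E$, so that $g=g_D(H)$ and $\Delta^2=(x-x')^2\braket{A^2}$. We use $\theta=1-a_1/2$ in case (1) and $a_0<\theta<1/18$ in case (2). In every case Theorem~\ref{thm:general} gives $\E_Hd(\Law_x(g),p_\beta)\lesssim N^{-c}$. Markov's inequality gives~\eqref{eq:main} with $\alpha=\kappa=c/2$.

For the corollary, let $\gamma_j$ be the semicircle quantiles and take $D=-\gamma_j$, with $j$ uniform in $J=\{j:\gamma_j\in I\}$. Since $\#J=N\int_I\rsc+\cO(1)\gtrsim N^\epsilon$, condition~\eqref{eq:spread} holds with $\theta=1-\epsilon/2$ and $b=\epsilon/2$. By rigidity, $J$ and $\{j:\lambda_j\in I\}$ differ in $\prec1$ elements, and $\rsc(\gamma_j)$ may be replaced by $\rsc(\lambda_j)$. As $p_\beta$ is bounded, the Kolmogorov distance to $p_\beta$ is at most $Cd^{1/2}$. Markov's inequality again concludes the proof.\qed

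\section{Smoothing and relaxation: Proof of Propositions~\ref{pro:smooth} and~\ref{pro:relax}}\label{sec:reg}

\subsection{Proof of Proposition~\ref{pro:smooth}}
Let $G(z)=(Y-z)^{-1}$, $\eta=N^{-1-2\omega}$ and $p=\lceil3/\omega\rceil$. Fix a smooth non-decreasing $q$ with $q=0$ on $(-\infty,0]$ and $q=1$ on $[1,\infty)$. If $n(E)$ counts the eigenvalues of $Y$ in $(-\infty,E]$, then
\begin{equation}\label{eq:exact}
\lambda_j=-t+\int_{-t}^tq(j-n(E))\dif E\qquad\text{whenever }\abs{\lambda_j}\le t.
\end{equation}
We smooth the counting function and insert a cutoff on the resolvent entries:
\begin{gather*}
n_\eta(E)=\sum_l\Bigl(\frac12+\frac1\pi\arctan\frac{E-\lambda_l}\eta\Bigr),\qquad
S(E)=\sum_{a,b}\abs[\big]{N^{-4\omega}G_{ab}(E+\ii\eta)}^{2p},\\
\wt\lambda_j=-t+\int_{-t}^tq(j-n_\eta(E))\,q(2-S(E))\dif E.
\end{gather*}
Note that $\nabla n_\eta(E)=-\pi^{-1}\Im G(E+\ii\eta)$.

\emph{Derivatives.} The integrand vanishes on the open set $\{S>2\}$. On $\{S\le2\}$ all entries of $G$ are $\cO(N^{4\omega})$. Since $\partial^kG_{ab}$ is a sum of products of $k+1$ entries, we get $\abs{\partial^kn_\eta}\lesssim N^{4\omega k}$. By H\"older's inequality, we also get
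\[
\abs{\partial^kS}\lesssim N^{4\omega k}\sum_{l=1}^k\sum_{a,b}\abs{N^{-4\omega}G_{ab}}^{2p-l}\lesssim N^{4\omega k+k/p}\le N^{5\omega k}.
\]
Hence $N\abs{\partial^k\wt\lambda_j}\lesssim NtN^{5\omega k}\le N^{6\omega k}$ for $1\le k\le R$.

\emph{The cutoff is inactive.} Now let $Y=X+D$. For $t\le y\le1$ we have the matrix inequality $\abs{G(\ii y)}\lesssim1+\sum_{l\ge0,\,2^ly\le1}\Im G(\ii2^ly)$. So (I2) gives
\begin{equation}\label{eq:absG}
\max_a\,\abs{G(\ii y)}_{aa}\prec1.
\end{equation}
For $\abs E\le t$ we have $\abs{G(E+\ii\eta)}\le(1+2t/\eta)\abs{G(\ii t)}$, and $\abs{G_{ab}}^2\le\abs G_{aa}\abs G_{bb}$ because $G$ is normal. Thus $\max_{a,b}\sup_{\abs E\le t}\abs{G_{ab}(E+\ii\eta)}\prec N^{3\omega}$. With very high probability, therefore, $S(E)<1$ for all $\abs E\le t$, and $\abs{\lambda_j}\le t$ by rigidity. We work on this event.

\emph{Approximation.} Termwise, $\abs{n(E)-n_\eta(E)}\lesssim\eta\Tr\abs{G(E+\ii\eta)}$. Moreover $\int_{-t}^t\abs{\lambda-E-\ii\eta}^{-1}\dif E\lesssim t\log N/\abs{\lambda-\ii t}$ for real $\lambda$. Comparing with~\eqref{eq:exact} and using~\eqref{eq:absG},
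\[
\abs{\wt\lambda_j-\lambda_j}\lesssim\eta t\log N\,\Tr\abs{G(\ii t)}\prec N\eta t=N^{-1-\omega}.
\]

\emph{Gradient.} On the same event,
\[
\nabla\wt\lambda_j=\frac1\pi\int_{-t}^tq'(j-n_\eta(E))\Im G(E+\ii\eta)\dif E.
\]
This lies between $0$ and $CK(Y)$, since $0\le q'\lesssim1$ and $\int_{-t}^t\eta\,[(\lambda-E)^2+\eta^2]^{-1}\dif E\lesssim t^2/(\lambda^2+t^2)$.\qed

\subsection{Proof of Proposition~\ref{pro:relax}}
Let $\mu_j$ be the eigenvalues of an $N\times N$ GOE/GUE matrix, and let $\pi_N$ be the law of $N\rsc(0)\delta\mu_{\lfloor N/2\rfloor}$. For a deterministic $V$ in the same symmetry class, write $m^V(z)=\braket{(V-z)^{-1}}$. We use the following result.

\begin{theorem}[{Landon--Yau~\cite[Lemma 3.2, Theorem 4.2]{LY}}]\label{thm:LY}
Let $s\sim N^{-1+\omega}$, and suppose that
\begin{equation}\label{eq:reg1}
\norm V\le N^C,\qquad \Im m^V(z)\sim1\quad\text{for }\abs{\Re z}\le N^{-1/4},\ N^{-1+\omega/2}\le\Im z\le10.
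\end{equation}
There are $c=c(\omega)>0$ and $s_0\in[s/2,s]$ with the following property. Let $\varrho$ be the free convolution of the spectral measure of $V$ with the semicircle law of variance $s_0$. Suppose that its $i$-th quantile $\gamma$ satisfies $\abs\gamma\le N^{-1/4}/2$. Then $\varrho(\gamma)\sim1$, and there is a coupling under which, with probability at least $1-N^{-c}$,
\[
\max_{\abs j\le N^c}\abs[\big]{\varrho(\gamma)\,\delta\lambda_{i+j}(V+\sqrt s\,U)-\rsc(0)\,\delta\mu_{\lfloor N/2\rfloor+j}}\le N^{-1-c}.
\]
\end{theorem}

In~\cite{LY} this is written in the Ornstein--Uhlenbeck normalisation, which differs from ours by a factor $1+\cO(s)$, and $s_0$ is the time at which the coupling starts. By the invariance of $U$, the matrix $V$ need not be diagonal. We only have to identify $\varrho(\gamma)$.

\begin{lemma}\label{lem:LY}
In addition to~\eqref{eq:reg1}, suppose that for some $r\sim1$
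\begin{equation}\label{eq:reg2}
\abs{\lambda_i(V)}+\abs{\lambda_{i+1}(V)}\le N^{-1/3},\qquad
\abs{\Im m^V(z)-\pi r}\le N^{-\omega/4}\quad\text{for }\abs z\le N^{-1/4},\ \Im z\ge N^{-1+\omega/2}.
\end{equation}
Then $d\bigl(\Law(Nr\,\delta\lambda_i(V+\sqrt s\,U)),\pi_N\bigr)\lesssim N^{-c}$.
\end{lemma}

\begin{proof}
Free convolution adds an operator of norm $2\sqrt{s_0}$. By Weyl's inequality, $\gamma$ lies within $2\sqrt{s_0}$ of $[\lambda_i(V),\lambda_{i+1}(V)]$, so $\abs\gamma\lesssim N^{-1/3}$ and Theorem~\ref{thm:LY} applies. The Stieltjes transform $m$ of $\varrho$ satisfies $m(\gamma)=m^V(w)$ with $w=\gamma+s_0m(\gamma)$, and $\abs m\le s_0^{-1/2}$; see~\cite{Bia}. Thus $\abs w\lesssim N^{-1/3}$ and $\Im w=\pi s_0\varrho(\gamma)\sim t$. Now~\eqref{eq:reg2} gives $\varrho(\gamma)=r+\cO(N^{-\omega/4})$. The claim follows because $N\delta\mu_{\lfloor N/2\rfloor}\prec1$.
\end{proof}

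Take $V=\wh H+D$, $i=i(D)$ and $r=\rho_D(0)$. With very high probability, the bounds on $\norm V$ and $m^V$ in~\eqref{eq:reg1}--\eqref{eq:reg2} hold by (I1) and (I3). The bound on $\lambda_i(V)$ and $\lambda_{i+1}(V)$ follows from rigidity for $H_t+D$, since $\norm{H_t-\wh H}\prec\sqrt t$. Hence the conditional law of $g_D(H_t)$ is within $\cO(N^{-c})$ of $\pi_N$. Finally, $d(\pi_N,p_\beta)\lesssim N^{-c}$. This Gaussian fact is also an input in~\cite{CES}, and we include a derivation in Appendix~\ref{app}.\qed

\section{Bound on the mean overlap: Proof of Proposition~\ref{pro:overlap}}\label{sec:overlap}

Abbreviate $K=K(H_t+D)$ and $K'=K(H_t+D')$. We have $K'\le1$, and $\Tr K=Nt\braket{\Im G(\ii t)}\prec N^\omega$ by (I2). Hence $\Theta\prec N^\omega$. In case (b), every eigenvalue of $H_t$ is at distance at least $\Delta/2$ from $-D$ or from $-D'$. So $KK'\le4t^2\Delta^{-2}(K+K')$, which proves (b).

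For (a), write $H_t=W+B$ with $W$ a Wigner matrix, and put $D_1=D$, $D_2=D'$. From now on $\eta=N^{-2/3}$. For $z_1,z_2\in\{\pm\ii\eta\}$ let
\[
G_r=(W+B+D_r-z_r)^{-1},\qquad M_r=M_{D_r}(z_r),\qquad m_r=\braket{M_r},\qquad T=G_1G_2.
\]
The quantity
\[
Q=\eta^4\Tr T^*T=\Tr\frac{\eta^2}{(H_t+D_1)^2+\eta^2}\,\frac{\eta^2}{(H_t+D_2)^2+\eta^2}
\]
does not depend on the signs of $z_1,z_2$. Since $t\le\eta$, we have $\Theta\le\E Q$. Also $Q=\eta^2\abs{\Tr\Im G_1\Im G_2}$ with a deterministic sign of the trace, so
\begin{equation}\label{eq:Q}
\E Q\le N\eta^2\max_{z_1,z_2}\abs{\E\braket T}.
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
We have $\abs{1-\braket{M_1M_2}}\gtrsim\Delta^2$.
\end{lemma}

\begin{proof}
The imaginary part of~\eqref{eq:MDE} gives $\braket{M_rM_r^*}=\Im m_r/(\Im z_r+\Im m_r)\le1$. With $Y=M_1-M_2^*$, it follows that $2\Re(1-\braket{M_1M_2})\ge\braket{YY^*}$. By~\eqref{eq:MDE} again, $\norm{M_r^{-1}}\lesssim1$ and
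\[
M_1^{-1}Y(M_2^*)^{-1}-\braket Y=D_2-D_1+z_1-\bar z_2.
\]
The Hermitian part of the right side is $D_2-D_1$. Taking Hilbert--Schmidt norms gives $\Delta^2\lesssim\braket{YY^*}$.
\end{proof}

\begin{lemma}[Integration by parts]\label{lem:ibp}
We have
\[
(1-\braket{M_1M_2})\E\braket T\prec\frac1{\sqrt N\eta}+\frac{\E\braket{\abs T}}{N\eta}.
\]
\end{lemma}

\begin{proof}
Equation~\eqref{eq:MDE} gives $G_1=M_1-M_1(W+m_1)G_1$. Hence
\begin{equation}\label{eq:sce}
\braket T=\braket{M_1G_2}-m_1\braket{TM_1}-\frac1N\sum_{a,b}w_{ab}(TM_1)_{ba}.
\end{equation}
We apply~\eqref{eq:stein} to each summand, with $\Phi=(TM_1)_{ba}$.

We first bound the remainder. By (I2), $\braket{u,G_rv}\prec1$ for $u,v\in\{e_a,e_b,M_1e_a\}$. Since $w_{ab}\prec N^{-1/2}$, the resolvent identity shows that these bounds also hold for $W^\tau$, simultaneously in $\tau\in[0,1]$. The Cauchy--Schwarz inequality and the identity $G_r^*G_r=\abs{\Im G_r}/\eta$ then give $\braket{u,Tv}\prec1/\eta$ for the same vectors. Each term of $\partial\Phi$ or $\partial^2\Phi$ is a product of one factor $\braket{u,Tv}$ and of factors $\braket{u,G_rv}$, so it is $\prec1/\eta$. The remainders therefore contribute $\prec N^{-1}N^2N^{-3/2}\eta^{-1}=N^{-1/2}\eta^{-1}$ to the expectation of~\eqref{eq:sce}. The different variance of the diagonal entries costs only $\prec(N\eta)^{-1}$.

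Computing the first derivatives, we find that up to these errors
\[
-\E\frac1N\sum_{a,b}w_{ab}(TM_1)_{ba}
=\E\Bigl[\braket{G_1}\braket{TM_1}+\braket T\braket{G_2M_1}
+\frac{2-\beta}N\bigl(\braket{G_1^{\mathsf T}TM_1}+\braket{T(G_2M_1)^{\mathsf T}}\bigr)\Bigr].
\]
Now use $\abs{\braket{TY}}\le\norm Y\braket{\abs T}$. The two terms with a transpose contribute $\cO(\braket{\abs T}/(N\eta))$, since $\norm{G_r}\le1/\eta$. By (I2), replacing $\braket{G_1}$ by $m_1$ and $\braket{G_2M_1}$ by $\braket{M_1M_2}$ costs $\prec\braket{\abs T}/(N\eta)$. The term $m_1\braket{TM_1}$ then cancels in~\eqref{eq:sce}, and $\braket{M_1G_2}\prec1\le N^{-1/2}\eta^{-1}$.
\end{proof}

It remains to bound $\braket{\abs T}$ in terms of $Q$. Horn's inequality for the singular values of a product~\cite[Theorem IV.2.5]{Bha}, the Cauchy--Schwarz inequality and~\eqref{eq:absG} give $\braket{\abs T^{1/2}}\le\braket{\abs{G_1}}^{1/2}\braket{\abs{G_2}}^{1/2}\prec1$. By H\"older's inequality,
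\begin{equation}\label{eq:holder}
\braket{\abs T}\le\braket{\abs T^{1/2}}^{2/3}\braket{\abs T^2}^{1/3}\prec\Bigl(\frac Q{N\eta^4}\Bigr)^{1/3}.
\end{equation}
Combining~\eqref{eq:Q}, the two lemmas,~\eqref{eq:holder} and Jensen's inequality, we obtain
\[
\Delta^2\,\E Q\prec\sqrt N\eta+\Bigl(\frac{\E Q}{N\eta}\Bigr)^{1/3}=N^{-1/6}+N^{-1/9}(\E Q)^{1/3}.
\]
Since $\Delta\lesssim1$, this implies $\E Q\prec N^{-1/6}\Delta^{-3}$, which proves (a).\qed

\section{Multi-gap quenched universality}

Fix $k$. For $\mathbf j=(j_1,\dots,j_k)$, let $\mu_H^{\mathbf j}$ be the law of $\bigl(N\rho_D(0)\delta\lambda_{i(D)+j_l}(H+D)\bigr)_{l\le k}$ under $\nu$. Let $\pi_N^{\mathbf j}$ be the law of $\bigl(N\rsc(0)\delta\mu_{\lfloor N/2\rfloor+j_l}\bigr)_{l\le k}$. With $D=xA-\gamma_i^x$ or $D=xA-E$, the next statement gives~\cite[Theorems 6.1, 6.2]{CES}.

\begin{theorem}
Under the conditions of Theorem~\ref{thm:general} there are $\zeta,c>0$, depending also on $k$, such that
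\[
\E_H\max_{\norm{\mathbf j}_\infty\le N^\zeta}d(\mu_H^{\mathbf j},\pi_N^{\mathbf j})\lesssim N^{-c}.
\]
\end{theorem}

\begin{proof}
For small $\zeta$, Proposition~\ref{pro:smooth} and Theorem~\ref{thm:LY} cover all the indices involved. So Proposition~\ref{pro:relax} holds for the vector of gaps, with $\pi_N^{\mathbf j}$ in place of $p_\beta$. For $f$ on $\R^k$ the integrand of $\nabla\wt F$ has $2k$ terms instead of two, and~\eqref{eq:chain}--\eqref{eq:fixedf} are otherwise unchanged. The product partition of unity on $\R^k$ then gives $\E d(\mu_H^{\mathbf j},\pi_N^{\mathbf j})\lesssim N^{-c'}$, with $c'>0$ independent of $\zeta$. Sum over the $\cO(N^{k\zeta})$ tuples and take $\zeta\le c'/(2k)$.
\end{proof}

\appendix
\section{Rate of convergence for the Gaussian ensembles}\label{app}

It is known that $\pi_N\to p_\beta$ weakly~\cite{Tao,EY}. To obtain $d(\pi_N,p_\beta)\lesssim N^{-c}$, it suffices to show that $d(\pi_N,\pi_{N'})\lesssim N^{-c}$ for $N\le N'\le2N$, and then to sum over dyadic scales.

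Let $U_N$ and $U_{N'}$ be independent GOE/GUE matrices of the indicated sizes, and let $V=U_N\oplus N^{10}I_{N'-N}$. By the local semicircle law and rigidity, with very high probability $V$ satisfies~\eqref{eq:reg1}--\eqref{eq:reg2} in dimension $N'$, with $i=\lfloor N/2\rfloor$ and $r=N\rsc(0)/N'$. By Lemma~\ref{lem:LY}, the law of $N\rsc(0)\,\delta\lambda_i(V+\sqrt s\,U_{N'})$ is within $\cO(N^{-c})$ of $\pi_{N'}$.

On the other hand, the upper left $N\times N$ block of $V+\sqrt s\,U_{N'}$ has the law of $(1+sN/N')^{1/2}U_N$. With very high probability the off-diagonal blocks have norm at most $1$, so together they form a matrix lying between $\pm(N^{-5}I_N\oplus N^5I_{N'-N})$. By the min-max principle, they move the lowest $N$ eigenvalues by at most $N^{-5}$. Hence the same law is within $\cO(N^{-c})$ of $\pi_N$.\qed

\end{document}
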